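\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\Xr}{\mathscr{X}}
\newcommand{\Yr}{\mathscr{Y}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jq}{\langle Q\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
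\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Global LAP for Dirac--Coulomb systems]{Global limiting absorption principle for multi-center Dirac--Coulomb systems with arbitrary charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a limiting absorption principle for Dirac operators with finitely many Coulomb centers. It is uniform over the whole continuous spectrum, from the thresholds to infinite energy. If the total charge is not zero, it holds for all coupling constants and all self-adjoint extensions, with the optimal weights. One only has to project out a possible eigenvalue at the repulsive threshold, and we show that this eigenvalue can occur. For neutral systems, we give a necessary and sufficient condition for the estimate with the weight $\langle x\rangle^{-1}$.
\end{abstract}

\maketitle
\tableofcontents

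\section{Introduction}

In units where $\hbar=c=1$, a free relativistic particle of spin $1/2$ and mass $m>0$ is governed by
\[
D_m:=\alpha\cdot P+m\beta\quad\mbox{in } L^2(\R^3;\C^N).
\]
Here $\alpha_1,\alpha_2,\alpha_3,\beta$ are anti-commuting Hermitian matrices whose square is the identity. The spectrum of $D_m$ is $(-\infty,-m]\cup[m,\infty)$. We place charges $z_1,\dots,z_J\in\R$ at distinct points $a_1,\dots,a_J$ and consider
\begin{equation}\label{e:H}
H_\gamma:=D_m+\gamma V_c(Q),\qquad V_c(x):=\sum_{j=1}^J\frac{z_j}{|x-a_j|},
\end{equation}
on $\Cc_c^\infty(\Omega;\C^N)$, where $\Omega:=\R^3\setminus\{a_1,\dots,a_J\}$. When the coupling constant belongs to
\[
I:=\{\gamma\in\R\ :\ |\gamma|\max_j|z_j|<\sqrt3/2\},
\]
this operator is essentially self-adjoint and its closure has domain $\Hr^1$, see \cite{LO}. When $|\gamma|\max_j|z_j|<1$, there is a distinguished extension with domain in $\Hr^{1/2}$, see \cite{Nenciu,ELS1}. For larger charges, self-adjoint extensions still exist, but one has to choose among them.

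We are concerned with weighted estimates of the resolvent. On compact subsets of $\{|\lambda|>m\}$, they were obtained by Georgescu and M\u antoiu \cite{GM}, for Coulomb singularities of any strength. The thresholds $\pm m$ were reached by Boussaid and Gol\'enia \cite{BG}. They proved that there are $\kappa,\delta_0>0$ such that
\begin{equation}\label{e:BG}
\sup_{|\lambda|\in[m,m+\delta_0],\ \e>0,\ |\gamma|\le\kappa}\big\|\jq^{-1}(H_\gamma-\lambda-\rmi\e)^{-1}\jq^{-1}\big\|<\infty .
\end{equation}
To our knowledge, this has remained the best threshold estimate for \eqref{e:H}. Estimates which are global in energy are known for large short range potentials, see \cite{EGG}, but these do not include Coulomb tails or singularities. Recent virial methods \cite{CFP} rely on smallness conditions.

Much more is known about Schr\"odinger operators with slowly decaying potentials. Their low energy theory starts with \cite{Yafaev,Nakamura}. For an attractive Coulomb tail, the weights $\jq^{-s}$ with $s>3/4$ and their Besov refinement are found in \cite{FS,Skibsted,IT}. At high energy, Duyckaerts \cite{Duy} proved the non-trapping estimate in the presence of several inverse square poles. These poles are critical for the Laplacian in the same way as Coulomb poles are critical for $D_m$.

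In this article we remove from \eqref{e:BG} both the smallness of $\gamma$ and the bound on the energy, and we determine the best weights. Set $Z:=\gamma\sum_jz_j$. When $Z\ne0$, we call $\sgn(Z)m$ the \emph{repulsive threshold} and $-\sgn(Z)m$ the \emph{attractive threshold}. Our main result reads as follows.

\begin{theorem}\label{t:main}
Suppose that $Z\neq0$. Let $H$ be any self-adjoint extension of $H_\gamma$ and let $\Pi$ be the orthogonal projection on $\ker(H-\sgn(Z)m)$. Then $\Pi$ has finite rank and $H$ has no other eigenvalue in $\{|\lambda|\ge m\}$. For every $s>3/4$,
\begin{equation}\label{e:main}
\sup_{|\lambda|\ge m,\ \e\neq0}\big\|\jq^{-s}(H-\lambda-\rmi\e)^{-1}(1-\Pi)\jq^{-s}\big\|<\infty,
\end{equation}
and, with $E(\cdot)$ the spectral measure of $H$,
\begin{equation}\label{e:Kato}
\int_\R\big\|\jq^{-s}\rme^{-\rmi tH}E(\R\setminus[-m,m])f\big\|^2dt\le C\|f\|^2 .
\end{equation}
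The exponent in \eqref{e:main} is optimal. On the half-line which starts at the repulsive threshold, the estimate holds if and only if $s\ge3/4$. On the other half-line, it holds if and only if $s>3/4$.
\end{theorem}

Theorem \ref{t:general} gives a stronger estimate, of Besov type, for a larger class of potentials. The next result says that $\Pi$ vanishes for most coupling constants, but not for all of them.

\begin{theorem}\label{t:coupling}
Suppose that $\sum_jz_j\ne0$. Let $\Er$ be the set of $\gamma\in I$ such that $m$ or $-m$ is an eigenvalue of $H_\gamma$.
\begin{enumerate}
\item[(a)] The set $\Er$ has no accumulation point in $I$, and $0\notin\Er$.
\item[(b)] For every compact set $\mathcal K\subset I\setminus\Er$, one has
\[
\sup_{|\lambda|\ge m,\ \e\ne0,\ \gamma\in\mathcal K}\big\|\jq^{-1}(H_\gamma-\lambda-\rmi\e)^{-1}\jq^{-1}\big\|<\infty .
\]
\item[(c)] Take $J=2$, $z_1=-1$, $z_2=2$ and $\gamma\in(0,1/6)$. Then $\gamma\in\Er$ for some position of the centers.
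\end{enumerate}
\end{theorem}

The estimate in (b) obviously fails when $\gamma\in\Er$, so the set of admissible $\gamma\in I$ is exactly $I\setminus\Er$. By (c), the constant $\kappa$ in \eqref{e:BG} must depend on the positions of the centers. The estimate \eqref{e:BG} is used only in the proof of Theorem \ref{t:coupling}, near $\gamma=0$.

For neutral systems the dipole moment $d:=\gamma\sum_jz_ja_j$ takes over. The lowest eigenvalue of $-\Delta_{S^2}+tx_3$ on the unit sphere is an even concave function of $t$. It vanishes at $t=0$ and equals $-1/4$ for a unique $t=t_c>0$. Numerically $t_c\approx1.28$, see \cite{BPST}. A \emph{threshold state} of $H$ at $\pm m$ is a solution $u\ne0$ of $(D_m+\gamma V_c\mp m)u=0$ on $\Omega$ such that $\jq^{-1}u\in L^2$, and such that $\chi u$ is in the domain of $H$ whenever $\chi\in\Cc_c^\infty(\R^3)$ equals $1$ near all the centers.

\begin{theorem}\label{t:neutral}
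Suppose that $Z=0$ and let $H$ be any self-adjoint extension of $H_\gamma$. Then
\begin{equation}\label{e:neutral}
\sup_{\pm\lambda\ge m,\ \e\ne0}\big\|\jq^{-1}(H-\lambda-\rmi\e)^{-1}\jq^{-1}\big\|<\infty
\end{equation}
if and only if $2m|d|<t_c$ and $H$ has no threshold state at $\pm m$.
\end{theorem}

We do not decide whether heavier weights restore \eqref{e:neutral} when $2m|d|\ge t_c$.

Let us describe the method and its sources. We do not look for a global positive commutator, since this is what forces $\gamma$ to be small in \cite{BG}. We establish positivity only near infinity, by the spherical energy method of \cite{Kato59,CV}. The multiplier is the radial derivative divided by the local momentum, as in \cite{IT} for attractive Schr\"odinger operators. The bounded region is then handled by compactness. At high energy we argue by contradiction with a defect measure, as in \cite{Burq,Duy}. The enemy is a wave bouncing between the centers. Such a wave has no component of bounded angular momentum around a center. Hence the Coulomb force cannot turn it back, whatever the boundary condition is.

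Section \ref{s:red} contains the local analysis at a center and Section \ref{s:comm} the analysis at infinity. The compactness arguments occupy Section \ref{s:crit}. Theorems \ref{t:main} and \ref{t:coupling} are proved in Section \ref{s:main}, and Theorem \ref{t:neutral} in Appendix \ref{s:neutral}.

\smallskip\noindent
{\bf Notation:} We write $P=-\rmi\nabla$, $r=|x|$, $\langle x\rangle=(1+r^2)^{1/2}$, and $F(Q)$, or simply $F$, for the multiplication by $F$. The ball $\{r<\rho\}$ is $B_\rho$ and $\Hr^s$ is the Sobolev space. We set $u_\pm:=(1\pm\beta)u/2$. Scalar products are anti-linear in the first slot. The positive constants $c,C$ may change from line to line.

\section{Reduction of the problem}\label{s:red}

We work with a potential $V\in\Cc^1(\Omega;\R)$ which satisfies:
\begin{enumerate}
\item[(H1)] For each $j$ there is $Z_j\in\R$ such that $V-Z_j/|x-a_j|$ is bounded near $a_j$.
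\item[(H2)] There are $Z\in\R$ and $\delta\in(0,1/4]$ such that $|V-Z/r|+|\nabla V|\le Cr^{-3/2-2\delta}$ for large $r$.
\end{enumerate}
This covers $\gamma V_c$. It also allows screening, since $Z$ need not equal $\sum_jZ_j$. Up to the end of Section \ref{s:crit} we allow $m=0$.

Let $H_{\max}$ be the operator $D_m+V$, acting in the sense of distributions on $\Omega$, with domain $\Dr:=\{u\in L^2: (D_m+V)u\in L^2\}$. Every self-adjoint extension $H$ of $(D_m+V)|_{\Cc_c^\infty(\Omega)}$ is a restriction of $H_{\max}$. By ellipticity, elements of $\Dr$ are $\Hr^1$ outside any neighborhood of the centers. For open sets $O\Subset O'\Subset\Omega$, we have
\begin{equation}\label{e:ell}
\|\nabla u\|_{L^2(O)}\le C\big(\|(H_{\max}-\zeta)u\|_{L^2(O')}+\langle\zeta\rangle\|u\|_{L^2(O')}\big).
\end{equation}
An $\Hr^1$ function which vanishes near the centers is in the domain of $H$. Hence this domain is stable under cut-off functions which equal $1$ near all the centers.

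As in \cite{BG}, we use the unitary matrix $\alpha_5:=\alpha_1\alpha_2\alpha_3\beta$. The operator $-\alpha_5H\alpha_5^{-1}$ is a self-adjoint extension of $D_m-V$. It is therefore enough to treat positive energies, for both signs of $Z$.

\subsection{The radial equation}
Set $\alpha_r:=\alpha\cdot x/r$ and $A:=1-\sum_{j<k}\alpha_j\alpha_k(x_j\partial_k-x_k\partial_j)$. We recall the following facts, see \cite[Section 4.6]{Thaller}. One has $\alpha\cdot\nabla=\alpha_r(\partial_r+(1-A)/r)$. The operator $A$ is self-adjoint in $L^2(S^2;\C^N)$, commutes with $\beta$ and anti-commutes with $\alpha_r$. Its spectrum consists of non-zero integers of finite multiplicity, with smooth eigenfunctions. Finally,
\[
\Lambda:=A^2-A=-\Delta_{S^2}\ge0 .
\]

We regard $U:=ru$ as a function of $r$ with values in $L^2(S^2;\C^N)$. For such functions, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to this space, so that $\|u\|^2=\int|U|^2dr$. For real $\lambda$, the equation $(D_m+V-\lambda)u=g$ becomes
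\begin{equation}\label{e:radial}
U'=MU+S,\qquad M:=\frac Ar+\rmi\alpha_r(\lambda-V-m\beta),\qquad S:=\rmi\alpha_r\,rg .
\end{equation}
The commutation relations give
\begin{equation}\label{e:M}
M^*-M=-2\rmi(\lambda-V)\alpha_r,\qquad
M^2+M'=\frac\Lambda{r^2}+m^2-(\lambda-V)^2+\rmi\alpha_r\Big(\frac{[A,V]}r-\partial_rV\Big).
\end{equation}
The last term is the multiplication by a matrix of size $O(|\nabla V|)$.

\subsection{Near a center}
For $z\in\R$, set $T_z:=\alpha\cdot P+z/r$. Let $\Ps_K$ be the spectral projection of $A$ on $\{|A|>K\}$. It commutes with $T_z$ and with radial functions.

\begin{lemma}\label{l:local}
Let $v\in L^2$ have compact support in $B_1$, and suppose that $T_zv=g$ on $\R^3\setminus\{0\}$ with $g\in L^2$.
\begin{enumerate}
\item[(a)] If $K\ge2|z|+1$, then $\Ps_Kv\in\Hr^1$ and $\|r^{-1}\Ps_Kv\|\le2K^{-1}\|g\|$.
\item[(b)] There are $\eta,C>0$, depending only on $z$, such that $\|v\|_{L^2(B_\rho)}\le C\rho^\eta\|g\|$ for $\rho\le1$.
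\end{enumerate}
\end{lemma}

\begin{proof}
Consider the component of $rv$ in the finite dimensional space $\ker(A^2-n^2)$, where $n\ge1$. It solves $U'=r^{-1}M_0U+S$, with $M_0:=A-\rmi z\alpha_r$. Note that $M_0^2=n^2-z^2$.

Let $n>K$. We have $\langle U,\sgn(A)U\rangle'\ge2(n-|z|)r^{-1}|U|^2-2|U||S|$. For $t>0$, we multiply by $\phi:=r/(r+t)^2$ and integrate by parts. Since $U\in L^2$, the boundary term at $0$ vanishes along a sequence. As $|\phi'|\le\phi/r$, we obtain
\[
(2n-2|z|-1)\int\frac{|U|^2}{(r+t)^2}\,dr\le2\int\frac{|U||S|}{r+t}\,dr .
\]
The factor on the left is at least $K$. Letting $t\to0$ and summing over $n$ gives the inequality in (a). Thus $r^{-1}\Ps_Kv$ and $\alpha\cdot P\,\Ps_Kv$ are in $L^2(\R^3\setminus\{0\})$. Cutting off near $0$, we get $\Ps_Kv\in\Hr^1$.

For (b), there remain finitely many $n$. We split along the generalized eigenspaces of $M_0$. For an eigenvalue with real part larger than $-1/2$, we write $U(r)=-\int_r^1(r/t)^{M_0}S(t)\,dt$. Any other eigenvalue $\tau$ is real and semi-simple, and $r^\tau\notin L^2(0,1)$. Hence $U(r)=\int_0^r(r/t)^\tau S(t)\,dt$ in that case. In both cases $|U(r)|\le Cr^{\eta-1/2}\|S\|_{L^2}$ for a small $\eta>0$.
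\end{proof}

Together with (H1), \eqref{e:ell} and the Rellich theorem, (b) yields:

\begin{corollary}\label{c:compact}
Let $u_n\in\Dr$. If $u_n$ and $H_{\max}u_n$ are bounded in $L^2_\loc(\R^3)$, then a subsequence of $u_n$ converges in $L^2_\loc(\R^3)$.
\end{corollary}

\section{Positive commutator estimates at infinity}\label{s:comm}

We fix $\lambda_0>0$ such that
\begin{equation}\label{e:l0}
\lambda_0>m,\qquad\mbox{or}\qquad\lambda_0=m\ \mbox{ and }\ Z\ne0 .
\end{equation}
The spectral parameter is $\zeta=\lambda+\rmi\e$, with $\lambda\ge\lambda_0$, $|\e|\le1$ and $\zeta\ne m$. We set
\[
k^2:=\lambda^2-m^2+\lambda|\e|>0,\qquad q:=k^2-\frac{2\lambda Z}r,\qquad p:=\Big(k^2+\frac{2\lambda|Z|}r\Big)^{1/2},\qquad b:=-\frac{p'}p=\frac{\lambda|Z|}{r^2p^2}.
\]
We put $\ell:=b$ if $Z\le0$, and $\ell:=0$ if $Z>0$. By \eqref{e:l0}, for $r\ge1$,
\begin{equation}\label{e:p}
c\lambda r^{-1/2}\le p\le C\lambda,\qquad\lambda|\e|\le p^2,\qquad0\le b\le\frac1{2r},\qquad|b'|\le\frac1{r^2}.
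\end{equation}
A measurable function $\sigma$ on $[1,\infty)$ is called \emph{admissible} if $r^{-1-\delta}\le\sigma\le r^{-1}$ and $\int\sigma\le2/\delta$. For instance, for $\rho,\rho'\ge1$, the function
\begin{equation}\label{e:sigma}
\sigma_{\rho,\rho'}:=\max\big(r^{-1-\delta},\ \rho^{-1}\bone_{r\le\rho},\ \rho'^{-1}\bone_{r\le\rho'}\big)
\end{equation}
is admissible. Given $\zeta$ and an admissible $\sigma$, we define for $r\ge1$
\[
\theta:=\frac p\lambda\,(\sigma+b-\ell),\qquad w:=\frac1p\exp\Big(\frac18\int_1^r\sigma\Big),
\]
and we set $\theta:=1$ on $B_1$. Then
\begin{equation}\label{e:theta}
c\langle x\rangle^{-3/2-\delta}\le\theta\le C,\qquad1\le pw\le C .
\end{equation}
All the constants in this section are independent of $\zeta$ and $\sigma$.

\subsection{The monotonicity formula}
Let $u\in\Dr$ and $f:=(H_{\max}-\zeta)u$. With $U=ru$, we set
\[
Y:=MU,\qquad\Tc:=r^{-2}|\Lambda^{1/2}U|^2,\qquad\Ec:=|Y|^2+q|U|^2-\Tc,\qquad\Nc:=\Re\langle U,Y\rangle .
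\]
Using $Y$ in place of $U'$ will spare us derivatives of $f$.

\begin{proposition}\label{p:ext}
There are $R_0>\max(1,|a_1|,\dots,|a_J|)$ and $C_1,c,C>0$ such that the function
\[
\Fc:=w(\Ec-\ell\Nc)+C_1\lambda|\e|p^{-2}\Nc
\]
satisfies, for all $u\in\Dr$ and almost all $\rho\ge R_0$,
\begin{equation}\label{e:ext}
\lambda^{-1}\Fc(\rho)+c\int_{r>\rho}\theta|u|^2\,dx\le C\int_{r>\rho}\big(\theta^{-1}|f|^2+|\e||u|^2\big)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
We work for large $r$ and first take $u$ smooth there. Set $F:=rf$ and
\[
X:=\big(|Y|^2+p^2|U|^2\big)^{1/2},\qquad\Rc:=|F|+\big(|\e|+r^{-3/2-2\delta}\big)|U| .
\]
Equation \eqref{e:radial} holds with $g=f+\rmi\e u$, so $|S|\le\Rc$. Let $B:=M^2+M'-\Lambda/r^2+q$. By \eqref{e:M}, (H2) and \eqref{e:p},
\[
\|B\|\le C\lambda\big(|\e|+r^{-3/2-2\delta}\big)\le Cp^2,\qquad\|M^*-M\|\le C\lambda .
\]
Moreover $|AU|/r\le|Y|+C\lambda|U|$, whence $|M'U|\le CX$. We have
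\[
U'=Y+S,\qquad Y'=(\Lambda/r^2-q+B)U+MS,\qquad(q-\Lambda/r^2)U=(B-M')U-MY .
\]
These relations give
\begin{align*}
\Ec'&=q'|U|^2+\frac2r\Tc+2\Re\langle Y,BU\rangle+2\Re\big\langle(M^*-M)Y+(B-M')U,S\big\rangle,\\
\Nc'&=|Y|^2+\Tc-q|U|^2+\Re\langle U,BU\rangle+\Re\big\langle2Y+(M^*-M)U,S\big\rangle .
\end{align*}
Consequently,
\begin{align}
\Ec'&=q'|U|^2+2r^{-1}\Tc+O(\lambda X\Rc),\label{e:E}\\
\Nc'&=|Y|^2+\Tc-q|U|^2+O(\lambda p^{-1}X\Rc).\label{e:N}
\end{align}
Note that $w'/w=\sigma/8+b$, that $\ell/p\le C$, and that $r^{-2}|\Nc|\le X\Rc$. We infer
\begin{align*}
w^{-1}\big(w(\Ec-\ell\Nc)\big)'={}&\Big(\frac\sigma8+b-\ell\Big)|Y|^2+\Big(\frac2r-\frac\sigma8-b-\ell\Big)\Tc\\
&+\Big(\Big(\frac\sigma8+b+\ell\Big)q+q'\Big)|U|^2+O(\lambda X\Rc).
\end{align*}
The coefficient of $\Tc$ is positive. If $Z\le0$, then $q=p^2$ and $q'=-2bp^2$, so the coefficient of $|U|^2$ is $p^2\sigma/8$. If $Z>0$, then $q=(1-4rb)p^2$ and $q'=2bp^2$, so this coefficient is
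\[
p^2\Big(\frac\sigma8+3b-4rb\Big(\frac\sigma8+b\Big)\Big)\ge p^2\Big(\frac\sigma8+\frac b2\Big).
\]
In both cases the main terms are at least $(\sigma+b-\ell)X^2/8$. Using $|U|\le X/p$ in $\Rc$, we get
\[
\lambda^{-1}\big(w(\Ec-\ell\Nc)\big)'\ge\big(c\theta-Cr^{-3/2-2\delta}-C|\e|\big)\frac{X^2}{p^2}-C\frac Xp|F| .
\]
By \eqref{e:theta}, the term in $r^{-3/2-2\delta}$ is absorbed by $c\theta$ for $r\ge R_0$, if $R_0$ is large.

To remove the term in $|\e|$, we use \eqref{e:N} again. We have $|q|\le p^2$, $2b\le Cp$ and $\lambda\Rc\le\lambda|F|+Cp^2|U|$. Therefore
\[
(p^{-2}\Nc)'=p^{-2}(\Nc'+2b\Nc)\ge\frac{X^2}{2p^2}-C|U|^2-C\lambda p^{-3}X|F| .
\]
We multiply by $C_1|\e|$ with $C_1$ large, and recall that $\lambda|\e|\le p^2$. Adding the two inequalities, we reach
\begin{equation}\label{e:diff}
\lambda^{-1}\Fc'\ge c\theta\frac{X^2}{p^2}-C\frac Xp|F|-C|\e||U|^2\ge c\theta|U|^2-C\theta^{-1}|F|^2-C|\e||U|^2 .
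\end{equation}
By density in $\Hr^1_\loc$, \eqref{e:N} and \eqref{e:diff} hold in the sense of distributions for all $u\in\Dr$. Finally, $\Fc\in L^1(R_0,\infty)$, because $p\ge k>0$ and $u$ is $\Hr^1$ near infinity. Integrating \eqref{e:diff} over $(\rho,\infty)$ gives \eqref{e:ext}.
\end{proof}

Apply \eqref{e:ext} to $\chi u$, where $\chi$ vanishes on $B_{R_0+1}$ and equals $1$ outside $B_{R_0+2}$. This gives
\begin{equation}\label{e:apriori}
\|\theta^{1/2}u\|^2\le C\big(\|\theta^{-1/2}f\|^2+|\e|\,\|u\|^2+\|u\|^2_{L^2(B_{R_0+2})}\big).
\end{equation}

\subsection{The homogeneous equation}
Here $\e=0$, the value $\lambda=m$ is allowed, and we consider $u$ such that
\begin{equation}\label{e:hom}
(D_m+V-\lambda)u=0\ \mbox{ on }\Omega,\qquad\jq^{-1}u\in L^2 .
\end{equation}
Then $Y=U'$. Applying $D_m-V+\lambda$, we obtain $u\in\Hr^2_\loc(\Omega)$ and
\begin{equation}\label{e:square}
-\Delta u=\big((\lambda-V)^2-m^2+\rmi\alpha\cdot\nabla V\big)u .
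\end{equation}
The first lemma adapts an argument of Kato \cite{Kato59}.

\begin{lemma}\label{l:rellich}
Suppose that $\lambda>m$, or that $\lambda=m>0$ and $Z<0$. If $u$ satisfies \eqref{e:hom} and $\Ec\le\ell\Nc$ for large $r$, then $u=0$.
\end{lemma}

\begin{proof}
For large $r$ we have $U''=(\Lambda/r^2-q+B)U$, with $\|B\|\le Cr^{-3/2}$, and $(r^2q)'\ge c$. For $\tau>0$, set $U_\tau:=r^\tau U$ and
\[
G_\tau:=r^2|U_\tau'|^2+\big(r^2q-r^{1/2}+\tau(\tau+1)\big)|U_\tau|^2-|\Lambda^{1/2}U_\tau|^2 .
\]
Since $U_\tau''=2\tau r^{-1}U_\tau'+\big((\Lambda-\tau(\tau+1))r^{-2}-q+B\big)U_\tau$, we find
\[
G_\tau'=(2+4\tau)r|U_\tau'|^2+\big((r^2q)'-\tfrac12r^{-1/2}\big)|U_\tau|^2+2\Re\big\langle U_\tau',(r^2B-r^{1/2})U_\tau\big\rangle .
\]
The modulus of the last term is at most $4\tau r|U_\tau'|^2+C\tau^{-1}|U_\tau|^2$. Hence there is $R$ such that $G_\tau'\ge0$ on $[R,\infty)$ for all large $\tau$. On the other hand,
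\[
r^{-2\tau}G_\tau=r^2\Ec+2\tau r\Nc+(2\tau^2+\tau-r^{1/2})|U|^2 .
\]
Suppose that $U(r_1)\ne0$ for some $r_1\ge R$. Fix $\tau$ so large that $G_\tau(r_1)>0$. Then $G_\tau>0$ on $[r_1,\infty)$. As $\Ec\le\ell\Nc$, we get for large $r$
\[
(r^2\ell+2\tau r)\Nc>\tfrac12r^{1/2}|U|^2 .
\]
Thus $U$ does not vanish there, and $(|U|^2)'=2\Nc\ge cr^{-1/2}|U|^2$. This contradicts $\jq^{-1}u\in L^2$.

So $u$ vanishes near infinity. By \eqref{e:square}, $|\Delta u|\le C|u|$ locally in the connected set $\Omega$. We conclude by unique continuation, see \cite[Theorem XIII.63]{RS}, whose proof applies to vector valued functions.
\end{proof}

\begin{lemma}\label{l:decay}
Suppose that $m>0$, $Z>0$ and $\lambda\in[0,m]$. There are $R,c,C>0$, independent of $\lambda$, such that every solution of \eqref{e:hom} satisfies $|U(r)|^2\le C\rme^{-c\sqrt r}\|u\|^2_{L^2(B_R)}$ for $r\ge R$.
\end{lemma}

\begin{proof}
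Set $y:=|U|^2$. By \eqref{e:square} and (H2), we have $y''\ge c^2y/r$ for $r\ge R-1$, with $R$ large. So $y$ is convex. As $\int^\infty r^{-2}y<\infty$, it is non-increasing. In particular $y(R)\le\|u\|_{L^2(B_R)}^2$. Let $y_0:=y(R)\rme^{-c(\sqrt r-\sqrt R)}$. For $R$ large, $y_0''\le c^2y_0/r$ on $[R,\infty)$. The function $y-y_0$ is bounded, vanishes at $R$, and is convex where it is positive. Therefore $y\le y_0$.
\end{proof}

\section{Critical sequences}\label{s:crit}

Consider $u_n\in\Dr$, parameters $\zeta_n=\lambda_n+\rmi\e_n$ as in Section \ref{s:comm}, and admissible functions $\sigma_n$. Set $f_n:=(H_{\max}-\zeta_n)u_n$. We say that the sequence is \emph{critical} if
\[
\|\theta_n^{1/2}u_n\|=1,\qquad\|\theta_n^{-1/2}f_n\|\to0,\qquad|\e_n|\,\|u_n\|^2\to0 .
\]
By \eqref{e:theta} and \eqref{e:apriori}, $\jq^{-1}u_n$ is then bounded in $L^2$, and
\begin{equation}\label{e:nonzero}
\liminf_n\|u_n\|_{L^2(B_{R_0+2})}>0,\qquad\e_n\to0,\qquad(H_{\max}-\lambda_n)u_n\to0\ \mbox{ in }L^2 .
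\end{equation}
No boundary condition at the centers is used in this section.

\subsection{Bounded energies}

\begin{proposition}\label{p:finite}
Take a critical sequence with $\lambda_n\to\lambda<\infty$. Then $\lambda=m$ and $Z>0$. Moreover, a subsequence converges in $L^2_\loc(\R^3)$ to a non-zero solution of \eqref{e:hom}.
\end{proposition}

\begin{proof}
By Corollary \ref{c:compact}, we may assume that $u_n\to u$ in $L^2_\loc(\R^3)$. By \eqref{e:nonzero}, $u$ is a non-zero solution of \eqref{e:hom}. By \eqref{e:ell}, the convergence holds in $\Hr^1_\loc(\Omega)$. Therefore $\Fc_n/w_n\to\Ec-\ell\Nc$ in $L^1_\loc(R_0,\infty)$. Now \eqref{e:ext} says that $\Fc_n\le o(1)$, and $1/w_n$ is uniformly bounded. Hence $\Ec\le\ell\Nc$ on $(R_0,\infty)$. In view of \eqref{e:l0}, Lemma \ref{l:rellich} leaves only the case $\lambda=m$, $Z>0$.
\end{proof}

By scaling, this gives a high energy estimate for one center.

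\begin{corollary}\label{c:model}
Let $z\in\R$. There is $C>0$ such that, for all $\lambda\ge1$ and all $v$ as in Lemma \ref{l:local},
\begin{equation}\label{e:model}
\|v\|^2_{L^2(B_\rho)}\le C\rho\,\|(T_z-\lambda)v\|^2\quad\mbox{for all }\rho\ge1/\lambda .
\end{equation}
\end{corollary}

\begin{proof}
Take $m=0$, $V=z/r$ and $\lambda_0=1$. By Proposition \ref{p:finite}, there is no critical sequence with $\zeta_n=1$. Hence $\|\theta^{1/2}u\|\le C\|\theta^{-1/2}(T_z-1)u\|$ for all $u\in\Dr$ and all admissible $\sigma$. Here $\theta\ge\sigma$. Apply this to $u:=v(\cdot/\lambda)$, with $\sigma:=\sigma_{\lambda\rho,\lambda}$.
\end{proof}

\subsection{High energies}

\begin{proposition}\label{p:high}
There is no critical sequence with $\lambda_n\to\infty$.
\end{proposition}

\begin{proof}
Suppose there is one, and set $h:=1/\lambda_n$. We shall prove that a subsequence of $u_n$ tends to $0$ in $L^2_\loc(\R^3)$, which contradicts \eqref{e:nonzero}.

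\smallskip\noindent\emph{Step 1. No mass far away.}
On the interval $(R_0,R_0+1)$, the function $p$ is of order $\lambda_n$, and $w,w'=O(h)$. By \eqref{e:ell}, on this interval, $\|X\|_{L^2}+\|\Nc\|_{L^1}=O(\lambda_n)$ and $\|\Rc\|_{L^2}=O(1)$. By \eqref{e:N},
\[
\Ec=2|Y|^2-\Nc'+O(X\Rc).
\]
Take $0\le\psi\in\Cc_c^\infty(R_0,R_0+1)$ with integral $1$. An integration by parts gives $\int\psi\Fc_n\ge-C$. Averaging \eqref{e:ext} against $\psi$, we find that $u_n\to0$ in $L^2_\loc(\{r>R_0+1\})$.

\smallskip\noindent\emph{Step 2. The defect measure lives on segments.}
For $\phi\in\Cc_c^\infty(\Omega\times\R^3)$, set $\Op(\phi):=\psi\,\phi(x,hP)\psi$, where $\psi\in\Cc_c^\infty(\Omega)$ equals $1$ near the spatial support of $\phi$. After extraction, there is a Radon measure $\mu\ge0$ on $\Omega\times\R^3$ such that $\langle u_n,\Op(\phi)u_n\rangle\to\int\phi\,d\mu$, see \cite[Chapter 5]{Zworski}.

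By \eqref{e:nonzero}, $(h\alpha\cdot P-1)u_n\to0$ in $L^2_\loc(\Omega)$. The matrix $\alpha\cdot\xi-1$ is invertible for $|\xi|\ne1$, and its inverse is $O(|\xi|^{-1})$ at infinity. So $\mu$ is carried by $\{|\xi|=1\}$, and we may also use symbols which are affine in $\xi$. In particular, $|u_n|^2dx$ converges vaguely on $\Omega$ to the spatial projection of $\mu$. The identity $\alpha_k(\alpha\cdot P)+(\alpha\cdot P)\alpha_k=2P_k$ gives
\begin{equation}\label{e:current}
\langle u_n,\alpha_k\Op(\phi)u_n\rangle\to\int\xi_k\,\phi\,d\mu .
\end{equation}
Next, \eqref{e:nonzero} yields $\langle u_n,[D_m+V,\Op(\phi)]u_n\rangle\to0$. Since $V$ is continuous on $\Omega$, we have
\[
\rmi[D_m+V,\Op(\phi)]=\sum_k\alpha_k\Op(\partial_{x_k}\phi)+o(1)
\]
in norm. Thus $\int\xi\cdot\nabla_x\phi\,d\mu=0$. This means that $\mu$ is invariant under $(x,\xi)\mapsto(x+t\xi,\xi)$ as long as no center is met.

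By Step 1, the support of $\mu$ is bounded. So if $(x,\xi)$ lies in it, both half-lines $x\pm\R_+\xi$ meet a center. Hence $\mu$ is carried by finitely many open segments, each joining two centers and containing no other. On each of them, $\mu$ is the length measure times a combination of the Dirac masses at the two unit tangent vectors.

Suppose that $\mu\ne0$. The closed convex hull of the segments which carry mass is a polytope. One of its vertices is a center, which we translate to $0$, and whose charge $Z_j$ we call $z$. Let $\xi^1,\dots,\xi^L$ be the directions of the segments issued from $0$ which carry mass, and let $\mu_1,\dots,\mu_L>0$ be their total linear densities. There is a unit vector $e$ with $e\cdot\xi^i>0$ for all $i$. Fix $r_0<1$ such that the closure of $B_{r_0}$ meets no other center and no other segment carrying mass. If $\chi\in\Cc_c^\infty(B_{r_0};\R)$ equals $1$ near $0$, then
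\begin{equation}\label{e:flux}
\int(\xi\cdot\nabla\chi)(e\cdot\xi)\,d\mu=-\Phi,\qquad\Phi:=\sum_i\mu_i\,e\cdot\xi^i>0 .
\end{equation}
The number $\Phi$ is the force that the center has to exert on the wave. We show that it vanishes.

\smallskip\noindent\emph{Step 3. The Coulomb force is small.}
Let $v_n:=\chi_0u_n$, where $\chi_0\in\Cc_c^\infty(B_{r_0})$ equals $1$ on $B_{r_0/2}$. By (H1), $g_n:=(T_z-\lambda_n)v_n$ is bounded in $L^2$. So Corollary \ref{c:model} gives
\begin{equation}\label{e:morrey}
\|v_n\|^2_{L^2(B_\rho)}\le C\rho\quad\mbox{for }\rho\ge h .
\end{equation}
Fix $K\ge2|z|+1$ and set $v_n^K:=\Ps_Kv_n\in\Hr^1$. It also satisfies \eqref{e:morrey}, and $(T_z-\lambda_n)v_n^K=\Ps_Kg_n$.

Let $\Gamma$ be an open cone of solid angle $\eta$ which contains all the $\xi^i$. By Step 2, $(1-\bone_\Gamma)v_n\to0$ in $L^2_\loc(\R^3\setminus\{0\})$. The projection $1-\Ps_K$ has a bounded kernel on $S^2\times S^2$, so $\|(1-\Ps_K)\bone_\Gamma\|\le C_K\eta^{1/2}$. Since $\eta$ is arbitrary, and by ellipticity,
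\begin{equation}\label{e:low}
v_n-v_n^K\to0\quad\mbox{and}\quad h\nabla(v_n-v_n^K)\to0\quad\mbox{in }L^2_\loc(\R^3\setminus\{0\}).
\end{equation}

We claim that, for large $n$ and with $C$ independent of $K$,
\begin{equation}\label{e:force}
h\,\|r^{-1}v_n^K\|^2\le C/K .
\end{equation}
On $\{r\ge Kh\}$, this follows by summing \eqref{e:morrey} over dyadic shells. For the rest, take a radial cut-off $\psi_n$, equal to $1$ on $B_{Kh}$ and supported in $B_{2Kh}$, with $|\nabla\psi_n|\le C/(Kh)$. By \eqref{e:morrey}, $\|T_z\psi_nv_n^K\|^2\le CK/h$. Lemma \ref{l:local}(a) then gives $h\|r^{-1}\psi_nv_n^K\|^2\le C/K$. This proves \eqref{e:force}.

\smallskip\noindent\emph{Step 4. Balance of momentum.}
Write $\partial_e:=e\cdot\nabla$. For $v\in\Hr^1$, $g:=(T_z-\lambda_n)v$ and real $\chi\in\Cc_c^\infty$, one has
\begin{equation}\label{e:momentum}
\Re\big\langle(\alpha\cdot\nabla\chi)v,\,e\cdot Pv\big\rangle=\Re\big\langle2\chi\partial_ev+(\partial_e\chi)v,\,g\big\rangle+\int\chi\,\partial_e\Big(\frac zr\Big)|v|^2\,dx .
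\end{equation}
For $v\in\Cc_c^\infty(\R^3\setminus\{0\})$, this follows by integrating $2\Re\langle\chi\partial_ev,g\rangle$ by parts. It extends to $\Hr^1$ by the Hardy inequality.

We take $v=v_n^K$, and $0\le\chi\le1$ supported in $B_\rho$ and equal to $1$ near $0$, with $\rho<r_0/2$. We multiply \eqref{e:momentum} by $h$. By \eqref{e:low}, \eqref{e:current} and \eqref{e:flux}, the left side tends to $-\Phi$. On the right side, we use
\[
\|\chi\nabla v_n^K\|\le\|\alpha\cdot P\chi v_n^K\|+C_\chi\le\lambda_n\|v_n^K\|_{L^2(B_\rho)}+|z|\,\|r^{-1}v_n^K\|+C_\chi .
\]
By \eqref{e:morrey} and \eqref{e:force}, $\limsup_nh\|\chi\nabla v_n^K\|\le C\rho^{1/2}$. The last term of \eqref{e:momentum} is controlled by \eqref{e:force}. Therefore $\Phi\le C(\rho^{1/2}+K^{-1})$. Since $\rho$ and $K$ are arbitrary, this contradicts \eqref{e:flux}.

We have shown that $\mu=0$, that is, $u_n\to0$ in $L^2_\loc(\Omega)$. The bound \eqref{e:morrey} holds at every center. So $u_n\to0$ in $L^2_\loc(\R^3)$.
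\end{proof}

\section{Main result}\label{s:main}

From now on $m>0$. We introduce the weight
\[
\omega_\lambda(x):=\Big(1-\frac{m^2}{\lambda^2}+\frac1{\langle x\rangle}\Big)^{1/4}.
\]
In an attractive Coulomb field, $\omega_\lambda^2$ is of the order of the classical speed at energy $\lambda$ and position $x$, for large $x$.

\begin{theorem}\label{t:general}
Suppose that (H1), (H2) and \eqref{e:l0} hold. Let $H$ be any self-adjoint extension of $(D_m+V)|_{\Cc_c^\infty(\Omega)}$. Let $\Pi$ be the orthogonal projection on $\ker(H-\sgn(Z)m)$ if $Z\ne0$, and $\Pi:=0$ if $Z=0$. Set $R(\zeta):=(H-\zeta)^{-1}(1-\Pi)$. Then $\Pi$ has finite rank, and there is $C>0$ such that
\begin{equation}\label{e:besov}
\big\|\bone_{B_\rho}\,\omega_\lambda\,R(\lambda+\rmi\e)\,\omega_\lambda\,\bone_{B_{\rho'}}\big\|\le C\sqrt{\rho\rho'}
\end{equation}
for all $|\lambda|\ge\lambda_0$, $\e\ne0$ and $\rho,\rho'\ge1$. Moreover, $\jq^{-s}R(\lambda+\rmi\e)\jq^{-s}$ is bounded uniformly in $|\lambda|\ge\lambda_0$ and $\e\neq0$ in each of the following cases:
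\[
{\rm(i)}\ \ s>3/4;\qquad{\rm(ii)}\ \ s>1/2\mbox{ and }\lambda_0>m;\qquad{\rm(iii)}\ \ s=3/4\mbox{ and $\lambda$ is restricted to }Z\lambda>0 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:decay} and the symmetry $\alpha_5$, the unit ball of the range of $\Pi$ is uniformly small at infinity. It is compact by Corollary \ref{c:compact}. So $\Pi$ has finite rank, and $\jq\Pi$ is bounded. We may assume that $\lambda\ge\lambda_0$ and $|\e|\le1$. We claim that, uniformly in $\zeta$ and in the admissible function $\sigma$,
\begin{equation}\label{e:claim}
\|\theta^{1/2}R(\zeta)\theta^{1/2}\|\le C .
\end{equation}
By \eqref{e:theta}, the operator $\theta^{-1/2}(1-\Pi)\theta^{1/2}$ is uniformly bounded. So, if \eqref{e:claim} fails, there are $u_n$ in the domain of $H$ with
\[
\Pi u_n=0,\qquad\|\theta_n^{1/2}u_n\|=1,\qquad\|\theta_n^{-1/2}f_n\|\to0,\qquad f_n:=(H-\zeta_n)u_n .
\]
As $H$ is self-adjoint, $|\e_n|\|u_n\|^2\le|\langle f_n,u_n\rangle|\to0$. The sequence is thus critical. By Propositions \ref{p:high} and \ref{p:finite}, we have $Z>0$, and along a subsequence $\zeta_n\to m$ and $u_n\to u\ne0$ in $L^2_\loc(\R^3)$.

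Let $\chi\in\Cc_c^\infty(\R^3)$ equal $1$ near the centers. Since $H$ is closed, $\chi u$ is in its domain. By Lemma \ref{l:decay} and the equation, $(1-\chi)u\in\Hr^1$. Hence $u\in\ker(H-m)$, that is, $\Pi u=u$. But $\jq^{-1}u_n\rightharpoonup\jq^{-1}u$ and $\Pi\jq$ is bounded, so $\Pi u=0$. This contradiction proves \eqref{e:claim}.

It remains to choose $\sigma$. By \eqref{e:p}, $\theta\ge c\,\omega_\lambda^2\sigma$ for $r\ge1$. Taking $\sigma=\sigma_{\rho,\rho'}$ gives \eqref{e:besov}. Taking $\sigma=r^{-1-\delta}$ gives (i) and (ii), since $\delta$ may be decreased at will.

For (iii), we have $Z>0$, and by (ii) we may assume that $\lambda\le2m$. Set $r_*:=\max(1,k^{-2})$ and choose
\[
\sigma:=\max\big(r^{-1-\delta},\ r_*^{1/2}r^{-3/2}\bone_{r\ge r_*}\big),
\]
which is admissible. For $r\ge r_*$, we have $\theta\ge k\sigma/\lambda\ge cr^{-3/2}$. For $1\le r<r_*$, we have $p\le Cr^{-1/2}$, so $\theta\ge pb/\lambda=Z/(r^2p)\ge cr^{-3/2}$.
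\end{proof}

\subsection{Optimality of the weights}

\begin{proposition}\label{p:sharp}
In the setting of Theorem \ref{t:general}, let $Z\ne0$. Suppose that $\jq^{-s}R(\lambda+\rmi\e)\jq^{-s}$ is bounded uniformly for $\e>0$ and $\lambda$ in some interval $[m,m+\delta_0]$. Then $s\ge3/4$. If $Z<0$, then $s>3/4$.
\end{proposition}

\begin{proof}
We may assume that $s\ge0$. Letting $\e\to0$, we get
\begin{equation}\label{e:test}
\|\jq^{-s}(1-\Pi)u\|\le C\|\jq^s(H-\lambda)u\|\quad\mbox{for }u\in\Cc_c^\infty(\Omega).
\end{equation}
Fix $0\ne\chi_1\in\Cc_c^\infty((0,1);\R)$. For $\rho$ large and $T\ge1$, set
\begin{equation}\label{e:chi}
\chi(r):=\chi_1\big(T^{-1}\log(r/\rho)\big),\quad\mbox{so that}\quad|r\chi'|+|r^2\chi''|\le C/T .
\end{equation}
We consider two situations. In the first one, $T=1$, $\lambda^2=m^2+(1+4m|Z|)/\rho$ and $\rho\to\infty$. In the second one, $Z<0$, $\lambda=m$, $\rho$ is fixed and $T\to\infty$. In both, $q=\lambda^2-m^2-2\lambda Z/r$ is of order $1/r$ on the support of $\chi$, and $|rq'|+|r^2q''|\le Cq$ there.

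Take a unit vector $\eta\in\ker(\beta-1)$ and set
\[
\varphi:=r^{-1}\chi\,q^{-1/4}\exp\Big(\rmi\int_\rho^r\sqrt q\Big),\qquad u:=(D_m+\lambda-Z/r)\varphi\eta .
\]
Then $|u_+|\ge cr^{-3/4}|\chi|$ and $|u|\le Cr^{-3/4}$. Moreover,
\begin{align*}
(D_m+Z/r-\lambda)u&=(-\Delta-q)\varphi\eta+O(r^{-2}|\varphi|),\\
|(-\Delta-q)\varphi|&=r^{-1}\big|2\rmi q^{1/4}\chi'+(q^{-1/4}\chi)''\big| .
\end{align*}
With (H2), this gives $|(H-\lambda)u|\le Cr^{-9/4}(T^{-1}+r^{-2\delta})$. By Lemma \ref{l:decay}, $\|\Pi u\|\le C\rme^{-c\sqrt\rho}$. Thus \eqref{e:test} implies
\[
\int r^{1/2-2s}\chi^2\,dr\le C\int_\rho^{\rme^T\rho}r^{2s-5/2}\big(T^{-2}+r^{-4\delta}\big)\,dr+C\rme^{-c\sqrt\rho}.
\]
In the first situation this forces $3/2-2s\le2s-3/2$. In the second one, with $s=3/4$, it gives $T\le C$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The estimate \eqref{e:main} and its optimality follow from Theorem \ref{t:general}, Proposition \ref{p:sharp} and the symmetry $\alpha_5$. Multiplying \eqref{e:main} by $\e$ and letting $\e\to0$, we see that $E(\{\lambda\})(1-\Pi)=0$ for $|\lambda|\ge m$. Finally, \eqref{e:Kato} follows from \eqref{e:main} by Kato's theory of smooth operators \cite[Theorem XIII.30]{RS}, applied to the restriction of $H$ to $\ker\Pi$.
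\end{proof}

\subsection{Dependence on the coupling constant}
Since $\beta\,\alpha\cdot P$ is anti-symmetric, every $v\in\Hr^1$ with compact support in $\Omega$ satisfies
\begin{equation}\label{e:beta}
\Re\langle\beta v,(D_m+V-m)v\rangle=\int\big(V|v_+|^2+(2m-V)|v_-|^2\big)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:coupling}]
(a) By \eqref{e:BG}, $\Er$ does not meet a neighborhood of $0$. By symmetry, $\Er=-\Er$. So it is enough to work on the interval $I_+$ of those $\gamma\in I$ for which $Z>0$. There, only $m$ can be a threshold eigenvalue. Consider the Hilbert spaces
\[
\Yr:=\jq^{-1/2}L^2,\qquad\Xr:=\{u\in\jq^{1/2}L^2\ :\ (D_m-m)u\in\Yr\}\subset\Hr^1_\loc(\R^3).
\]
By the Hardy inequality, $V_c$ is bounded from $\Xr$ to $\Yr$. By Lemma \ref{l:decay}, the kernel of $H_\gamma-m$ in $\Xr$ is the eigenspace at $m$.

Fix $\gamma\in I_+$. If $v\in\Xr$ vanishes on a large ball, \eqref{e:beta} gives $\|r^{-1/2}v\|\le C\|r^{1/2}(H_\gamma-m)v\|$. Indeed, truncating $v$ at radius $\rho$ produces an error $O(\rho^{-1}\int_{\rho<r<2\rho}|v|^2)$, which tends to $0$. Since the domain of $H_\gamma$ is $\Hr^1$, we deduce that, for some $R$,
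\[
\|u\|_\Xr\le C\big(\|(H_\gamma-m)u\|_\Yr+\|u\|_{L^2(B_R)}\big).
\]
The last norm is compact on $\Xr$. So $H_\gamma-m:\Xr\to\Yr$ has closed range and finite dimensional kernel. By \cite[Theorem IV.5.31]{KatoBook}, the dimension of the kernel is constant on a punctured neighborhood of each $\gamma\in I_+$. This constant is a locally constant function of $\gamma\in I_+$, and it vanishes near $0$. Hence it is zero, which proves (a).

\smallskip
(b) Suppose that the estimate fails along $\zeta_n$ and $\gamma_n\to\gamma\in\mathcal K$. By symmetry we may take $\lambda_n\ge m$. By \eqref{e:BG}, we may assume that $\gamma\ne0$ or that $\lambda_n\ge m+\delta_0$. Then \eqref{e:p} and (H2) hold uniformly for $V=\gamma_nV_c$, and so does Proposition \ref{p:ext}. With $\sigma_n=r^{-1-\delta}$, we obtain a critical sequence in which the potential depends on $n$.

The arguments of Section \ref{s:crit} apply to it unchanged, provided that Corollary \ref{c:compact} is uniform in $n$, both for $H_{\gamma_n}$ and for the operators $T_{\gamma_nz_j}$. Now the domain of $H_\gamma$ is $\Hr^1$, and $V_c$ is bounded from $\Hr^1$ to $L^2$. So, for large $n$,
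\[
\|u\|_{\Hr^1}\le C\big(\|H_{\gamma_n}u\|+\|u\|\big),
\]
and likewise for $T_{\gamma_nz_j}$. This gives the required uniformity. As in the proof of \eqref{e:claim}, the limit of the sequence is an eigenfunction of $H_\gamma$ at $m$. This contradicts $\gamma\notin\Er$.

\smallskip
(c) Fix a unit vector $e$. For $t\ge0$, set $H(t):=D_m+\gamma(2|x-te|^{-1}-|x|^{-1})$. By the Hardy inequality, the potential is $D_m$-bounded with bound $6\gamma<1$. Hence $H(t)^{-1}$ exists and is uniformly bounded from $L^2$ to $\Hr^1$. The potential is norm continuous in $t$ as an operator from $\Hr^1$ to $\Hr^{-1}$. So $H(t)^{-1}$ is norm continuous, and the set $\mathcal S$ of $t$ such that $H(t)$ has spectrum in $(0,m)$ is open in $[0,\infty)$. This spectrum consists of eigenvalues, see \cite{ELS1}.

We use two facts on the one-center problem, see \cite[Sections 4.7 and 7.4]{Thaller}. First, $D_m-\gamma/r$ has an eigenfunction $\psi$ with eigenvalue $m\sqrt{1-\gamma^2}$. Since $\||x-te|^{-1}\psi\|\to0$ as $t\to\infty$, all large $t$ belong to $\mathcal S$. Secondly, $H(0)=D_m+\gamma/r$ has no eigenvalue in $(0,m]$. In particular, $t_0:=\inf\mathcal S$ does not belong to $\mathcal S$.

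Take $t_n\in\mathcal S$ tending to $t_0$, and normalized eigenfunctions of $H(t_n)$ with eigenvalues in $(0,m)$. They are bounded in $\Hr^1$. They decay uniformly by Lemma \ref{l:decay}, whose constants are uniform for bounded $t$. So a subsequence converges in $L^2$ to an eigenfunction of $H(t_0)$, with eigenvalue in $[0,m]$. Since $H(t_0)$ is invertible and $t_0\notin\mathcal S$, this eigenvalue is $m$. It follows that $t_0>0$.
\end{proof}

\begin{remark}
For nuclei, there is an explicit condition which ensures $\Pi=0$. Let $N=4$, let $-1<\gamma z_j<0$ for all $j$, and let $H$ be the distinguished extension. Set $W:=-\gamma V_c$. By \cite{ELS2}, one has $\|W^{1/2}(\alpha\cdot P)^{-1}W^{1/2}\|\le|Z|/\nu_1$ for a universal constant $\nu_1\in[2/(\pi/2+2/\pi),1]$. The recent preprint \cite{AQ} proves the conjecture of \cite{ELS2} which implies $\nu_1=1$.

Suppose that $|Z|\le\nu_1$ and $Hu=-mu$. Then $\alpha\cdot Pu_+=Wu_-$ and $\alpha\cdot Pu_-=(W-2m)u_+$. Since $u\in\Hr^{1/2}$, we get
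\[
\int W|u_+|^2\le\int W|u_-|^2=\int(W-2m)|u_+|^2 .
\]
Thus $u=0$, and \eqref{e:main} holds without any projection.
\end{remark}

\appendix
\section{Neutral systems}\label{s:neutral}

We prove Theorem \ref{t:neutral}, for the upper sign. Set $V:=\gamma V_c$ and $V_0:=d\cdot x/r^3$. At infinity, $|V-V_0|+|\nabla V|=O(r^{-3})$. We rely on the following result of \cite[Sections 2 and 4]{BPST}. If $2m|d|<t_c$, the Friedrichs extension $L$ of $-\Delta+2mV_0$ satisfies
\begin{equation}\label{e:BPST}
\sup_{\tau\notin[0,\infty)}\big\|r^{-1}(L-\tau)^{-1}r^{-1}\big\|<\infty .
\end{equation}

\subsection*{The conditions are sufficient}
Let $u=(H-\zeta)^{-1}f$, with $\jq f\in L^2$ and $\zeta$ non-real and close to $m$. Set $u_1:=(D_m-\rmi)^{-1}f$, so that $\|\jq u_1\|_{\Hr^1}\le C\|\jq f\|$. On $\Omega$, the function $u_2:=u-u_1$ solves $(D_m+V-\zeta)u_2=(\zeta-\rmi-V)u_1$. We apply $D_m-V+\zeta$ to this equation. Outside a fixed ball $B_{R_1}$ containing the centers, we obtain
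\[
\big(-\Delta+2mV_0-(\zeta^2-m^2)\big)u_2=g+O\big(r^{-3}+|\zeta-m|r^{-2}\big)u_2,\qquad\|rg\|_{L^2(r>R_1)}\le C\|\jq f\| .
\]
Let $\chi_R$ vanish on $B_R$ and equal $1$ outside $B_{2R}$, where $R>R_1$. Then $\chi_Ru_2\in\Hr^2$ is in the domain of $L$. By \eqref{e:BPST} and \eqref{e:ell},
\[
\|r^{-1}\chi_Ru_2\|\le C\big(R^{-1}+|\zeta-m|\big)\|r^{-1}\chi_Ru_2\|+C_R\big(\|\jq f\|+\|u\|_{L^2(B_{3R})}\big).
\]
For $R$ large and $\zeta$ close to $m$, we deduce
\begin{equation}\label{e:apriori2}
\|\jq^{-1}u\|\le C\big(\|\jq f\|+\|u\|_{L^2(B_{3R})}\big).
\end{equation}
Suppose that \eqref{e:neutral} fails. Then there are $u_n$ and $\zeta_n$ with $\|\jq^{-1}u_n\|=1$ and $\|\jq(H-\zeta_n)u_n\|\to0$. By Theorem \ref{t:general}(ii), $\zeta_n\to m$. By Corollary \ref{c:compact} and \eqref{e:apriori2}, a subsequence has a non-zero limit in $L^2_\loc(\R^3)$. As $H$ is closed, this limit is a threshold state.

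\subsection*{The conditions are necessary}
Assume \eqref{e:neutral}, and suppose first that $2m|d|\ge t_c$. Then $-\Delta_{S^2}+2m\,d\cdot x$ has an eigenfunction $\mathcal Y$ with eigenvalue $-1/4-\tau^2$, for some $\tau\ge0$. The function $r^{-1/2+\rmi\tau}\mathcal Y(x/r)$ is annihilated by $-\Delta+2mV_0$. With $\chi$ as in \eqref{e:chi}, $\rho$ large and fixed, and $0\ne\eta\in\ker(\beta-1)$, set
\[
u:=(D_m+m-V_0)\big(\chi\,r^{-1/2+\rmi\tau}\mathcal Y\eta\big).
\]
Then $\|\jq^{-1}u\|^2\ge cT$. On the other hand, $|(H-m)u|\le Cr^{-5/2}(T^{-1}+r^{-1})$ on the support of $\chi$, so $\|\jq(H-m)u\|$ stays bounded as $T\to\infty$. This contradicts \eqref{e:neutral}.

Suppose now that $u$ is a threshold state at $m$, and take $f\in\Cc_c^\infty(\Omega)$. By \eqref{e:neutral}, $(H-m-\rmi\e)^{-1}f$ has a weak limit point $v$ in $\jq L^2$ as $\e\to0$. It solves $(D_m+V-m)v=f$, and its truncations are in the domain of $H$. Apply \eqref{e:beta} to $u$ multiplied by a cut-off function on a dyadic shell. Since $V=O(r^{-2})$, we get for large $\rho$
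\[
\int_{\rho<r<2\rho}|u_-|^2\le C\rho^{-2}\int_{\rho/2<r<4\rho}|u_+|^2 .
\]
Hence $u_-\in L^2$, and in the same way $v_-\in L^2$. Let $\chi_\rho:=\chi_0(\cdot/\rho)$, where $\chi_0\in\Cc_c^\infty(B_2;\R)$ equals $1$ on $B_1$. For large $\rho$, the symmetry of $H$ gives
\[
|\langle u,f\rangle|=|\langle(H-m)\chi_\rho u,v\rangle|\le\frac C\rho\int_{\rho<r<2\rho}\big(|u_+||v_-|+|u_-||v_+|\big).
\]
The right side tends to $0$ as $\rho\to\infty$. Since $f$ is arbitrary, $u=0$, a contradiction. \qed

\end{document}
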